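\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wri}{\operatorname{wr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[skein modules of small Seifert manifolds]{On the Kauffman bracket skein modules\\ of small Seifert manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Kauffman bracket skein module over $\Z[A^{\pm1}]$ of every closed, irreducible, non-Haken Seifert manifold is free, and we give its rank. This establishes Przytycki's freeness conjecture for closed Seifert manifolds, and in particular for all spherical space forms. We bound the number of generators over every field, using relations in the product of a pair of pants and a circle. A computation in a quantum torus then shows that the bound is attained.
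\end{abstract}

\maketitle

\section{Introduction}

The Kauffman bracket \cite{Ka} of a framed link in $S^3$ is governed by two local rules:
\begin{enumerate}
\item $L=A\,L_0+A^{-1}L_\infty$, where $L_0$ and $L_\infty$ are the smoothings of a crossing of $L$;
\item $L\sqcup\hbox{unknot}=\delta\,L$, where $\delta=-A^2-A^{-2}$.
\end{enumerate}
Imposing these rules on links in other manifolds leads to the skein modules of Przytycki \cite{Pr91} and Turaev \cite{Tu}.

\begin{defi}
For an oriented $3$-manifold $Y$, let $S(Y)$ be the module over $R=\Z[A^{\pm1}]$ generated by the isotopy classes of framed links in $Y$, the empty link $\emptyset$ among them, subject to the two rules above. If $\Bbbk$ is an $R$-algebra, put $S(Y;\Bbbk)=S(Y)\otimes_R\Bbbk$. We write $S(Y;\Bbbk,\zeta)$ to indicate that $A$ acts as $\zeta\in\Bbbk$.
\end{defi}

Przytycki conjectured that the skein module of a manifold without essential surfaces is free. See \cite[Problem 1.92(E)]{Kir} and the discussion in \cite{DKS2}. Hoste and Przytycki \cite{HP93} proved freeness for lens spaces. Gilmer and Harris \cite{GH} showed that the skein module of the quaternionic manifold becomes free of rank five when all cyclotomic polynomials are inverted. Mroczkowski \cite{Mr1} removed the localization, and proved freeness over $R$ for the prism manifolds whose first homology has order four.

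For other closed Seifert manifolds, finite generating sets were found in special cases by Bullock \cite{Bu1}, Harris \cite{Ha}, and Liang, Shi and Wang \cite{LSW}. Detcherry, Kalfagianni and Sikora \cite{DKS2} then proved that the skein module of a closed Seifert manifold is finitely generated over $R$ exactly when the manifold is irreducible and non-Haken. Building on \cite{DKS1}, they computed its dimension over $\Q(A)$ when, in addition, the $SL_2(\C)$-character scheme is reduced. Detcherry \cite{De} has recently determined the non-reduced character schemes, and notes that this completes the computation of these dimensions; see also \cite{FFK}. These results leave open whether the modules are free, or even torsion-free, over $R$.

Let $F$ be a pair of pants and let $N=F\times S^1$, with boundary tori $T_1,T_2,T_3$. On $T_i$, let $c_i$ be the oriented boundary curve of $F$ and let $h_i$ be the fiber. Given coprime pairs $(p_i,q_i)$ with $p_i\geq1$, let
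$$M=M(q_1/p_1,\,q_2/p_2,\,q_3/p_3)$$
be obtained from $N$ by attaching solid tori $V_i$ with meridians $m_i=p_ic_i+q_ih_i$. The group $H_1(M)$ is finite exactly when the Euler number $e(M)=\sum q_i/p_i$ is nonzero. The manifolds $M$ with $e(M)\neq0$ are the closed, oriented, irreducible, non-Haken Seifert manifolds; see \cite[Section 4]{DKS2}.

Let $H$ be the torsion subgroup of $H_1(M)$, let $H[2]=\{x\in H: 2x=0\}$, and put
$$r_0=\frac{|H|+|H[2]|}{2},\qquad
r_1=\prod_{i=1}^3\left\lfloor\frac{p_i-1}{2}\right\rfloor+\prod_{i=1}^3\left\lfloor\frac{p_i}{2}\right\rfloor .$$

\begin{thm}\label{main}
If $e(M)\neq0$, then $S(M)$ is a free $\Z[A^{\pm1}]$-module of rank $r_0+r_1$.
\end{thm}

\begin{coro}\label{char}
For a closed, oriented Seifert manifold $Y$, the following are equivalent: $Y$ is irreducible and non-Haken; $S(Y)$ is free; $S(Y)$ is torsion-free.
\end{coro}

Theorem \ref{main} applies to every closed, oriented $3$-manifold with finite fundamental group. For the quaternionic manifold $M(1/2,1/2,-1/2)$, it gives rank $4+1$. For the Brieskorn homology sphere $\Sigma(p_1,p_2,p_3)$, it gives rank $1+\frac14\prod(p_i-1)$, so the skein module of the Poincar\'e sphere is $\Z[A^{\pm1}]^3$. The theorem also shows that the dimension is $r_0+r_1$ over every field and at every value of $A$, including all roots of unity.

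Our computation of the rank does not depend on the Euler number.

\begin{thm}\label{generic}
For every value of $e(M)$, $\dim_{\Q(A)}S(M;\Q(A))=r_0+r_1$.
\end{thm}

When $e(M)\neq0$, this is the known formula mentioned above, though our proof is different. When $e(M)=0$ and $(p_1,p_2,p_3)$ is $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, the manifold is a torus bundle, and we recover Kinnear's values $4$, $6$ and $4$ \cite{Kin}.

As in \cite{DKS2}, we regard $S(N)$ as a module over the skein algebra of $\partial N$. In Section \ref{prelim}, we show that the relations in this module are exactly the recurrences satisfied by one explicit function on $\Z^3$. In Section \ref{span}, we use them to bound the number of generators, treating $A^4=1$ separately. Section \ref{indep} contains the matching lower bound.

The proof relies on the following three theorems, in addition to the standard facts recalled in Section \ref{prelim}.
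\begin{itemize}
\item $S(N)$ is a free $R$-module (Dabkowski and Mroczkowski \cite{DM}).
\item If $e(M)\ne0$, then $S(M)$ is finitely generated over $R$ (Detcherry, Kalfagianni and Sikora \cite[Theorem 4.1]{DKS2}).
\item Every finitely generated projective $R$-module is free (Swan \cite{Sw}; see also \cite[Chapter V]{Lam}).
\end{itemize}

\section{Preliminary Remarks}\label{prelim}

Let $R'=R[(A^4-1)^{-1}]$ and $K=\Q(A)$. A subscript $R'$ or $K$ denotes extension of scalars. We use the labelled trivalent graphs of \cite{KL}.

By the handle sliding lemma \cite{HP93,Pr99}, $S(M)$ is the quotient of $S(N)$ by the differences $sl(L)-L$. Here $sl(L)$ is a band sum of the link $L$ with one of the curves $m_i$, framed by $T_i$.

For a torus $T$ and a primitive class $v\in H_1(T)$, let $(v)$ be the simple closed curve representing $\pm v$. The quantum torus of $T$ is the $R$-algebra with basis $\{E_v\}_{v\in H_1(T)}$ and product
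$$E_vE_w=A^{v\wedge w}E_{v+w},$$
where $\wedge$ is the intersection form. Frohman and Gelca \cite{FG} showed that, with the appropriate sign for $\wedge$, the assignment $(v)\mapsto E_v+E_{-v}$ identifies the skein algebra $S(T\times I)$ with the subalgebra fixed by the involution $E_v\mapsto E_{-v}$.

Suppose that $T$ bounds a solid torus $V$, with meridian $m$ and longitude $l$ such that $m\wedge l=1$. We stack so that the left factor of a product is the one nearer to $V$. Thus $S(V)$ is a right $S(T\times I)$-module. Define polynomials $e_n$, for $n\in\Z$, by
$$e_0=0,\qquad e_1=1,\qquad e_{n+1}(x)+e_{n-1}(x)=x\,e_n(x),$$
so that $e_{-n}=-e_n$. We also write $e_n$ for this polynomial evaluated on the core of $V$, framed by $l$. For $n\geq1$ this is the core labelled $n-1$, and these elements form a basis of $S(V)$. As usual,
$$e_n\cdot(l)=e_{n+1}+e_{n-1},\qquad e_n\cdot(m)=-(A^{2n}+A^{-2n})\,e_n.$$

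Let $U(V)$ be the right module over the quantum torus with $R$-basis $\{u^n\}_{n\in\Z}$ and action
$$u^nE_l=u^{n+1},\qquad u^nE_m=-A^{-2n}u^n.$$
The map $U(V)\to S(V)$ sending $u^n$ to $e_n$ commutes with $(l)$ and $(m)$. These two curves generate $S(T\times I;K)$, by the product formula, and both modules are $R$-free. Hence the map is $S(T\times I)$-linear. In particular,
\begin{equation}\label{action}
e_n\cdot(l+jm)=(-A^{-2n-1})^j\,e_{n+1}+(-A^{2n-1})^j\,e_{n-1}.
\end{equation}

We apply this to the three tori of $\partial N$. Reversing the fiber negates all the $q_i$, so we may assume that $h_i\wedge c_i=1$ for each $i$.

\begin{nota}
Let $\Lambda=H_1(\partial N)$. Let $\cQ$ be the tensor product of the three quantum tori, with basis $\{E_v\}_{v\in\Lambda}$. Put $X_i=E_{h_i}$ and $Y_i=E_{c_i}$, so that $X_iY_i=A^2Y_iX_i$. Let $G\cong(\Z/2)^3$ be generated by $s_1,s_2,s_3$, where $s_i$ negates the $i$th summand of $\Lambda$, or of $\Z^3$. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the standard basis of $\Z^3$.
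\end{nota}

The algebra $\cQ^G=S(\partial N\times I)$ acts on the left of $S(N)$. Choose longitudes $l_i$ for the $V_i$, and let $U=U(V_1)\otimes U(V_2)\otimes U(V_3)$, with basis $\{u^n\}_{n\in\Z^3}$. We let $G$ act on $U$ by $s_i(u^n)=-u^{s_in}$. Then $s(\xi D)=s(\xi)s(D)$ for $s\in G$, $\xi\in U$ and $D\in\cQ$. Define a linear map
$$U\longrightarrow S(M),\qquad \xi\longmapsto[\xi],$$
by letting $[u^n]$ be the skein with $e_{n_i}$ in $V_i$ for each $i$. Then $[s\xi]=[\xi]$ for $s\in G$. For $D\in\cQ^G$, the element $[\xi D]$ is the union of the skein in the solid tori given by $\xi$ and the skein $D\emptyset$ in $N$.

Note that $S(N)=\cQ^G\emptyset$. Indeed, project a link to $F$ and smooth all the crossings. The resulting links lie over disjoint simple closed curves in $F$. Each such curve is trivial or boundary parallel, so these links can be moved into a collar of $\partial N$. It follows that $\xi\mapsto[\xi]$ is onto.

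Three isotropic sublattices of $\Lambda$, each of rank three, will be used:
\begin{align*}
\Lambda_V&=\langle m_1,\ m_2,\ m_3\rangle,\\
\Lambda_0&=\langle h_1-h_2,\ h_1-h_3,\ c_1+c_2+c_3\rangle,\\
\Lambda_1&=\langle h_1-h_2,\ h_1-h_3,\ h_1+h_2\rangle.
\end{align*}
We have $\Lambda/\Lambda_0=H_1(N)$ and $\Lambda/(\Lambda_V+\Lambda_0)=H_1(M)$. Define
$$\phi\Big(\sum(a_ic_i+b_ih_i)\Big)=(-1)^{\sum(a_i+b_i+a_ib_i)}.$$
Then $\phi(v)$ depends only on $v$ modulo $2\Lambda$, and $\phi(v+w)=(-1)^{v\wedge w}\phi(v)\phi(w)$. So $\phi$ is a character on each of the three sublattices. It is $-1$ on each $m_i$ and on $c_1+c_2+c_3$, and it is trivial on $\Lambda_1$.

For $j=0,1$, let $I_j$ be the left ideal of $\cQ$ generated by the elements $E_\lambda-\phi(\lambda)$ with $\lambda\in\Lambda_j$. Explicitly,
\begin{align*}
I_0&=\cQ(X_1-X_2)+\cQ(X_1-X_3)+\cQ(Y_1Y_2Y_3+1),\\
I_1&=\cQ(X_1-X_2)+\cQ(X_1-X_3)+\cQ(X_1-X_2^{-1}).
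\end{align*}
The module $\cQ/I_j$ is $R$-free on the $E_v$, as $v$ runs through coset representatives of $\Lambda/\Lambda_j$. Similarly, $U=u^0\cQ$ is the quotient of $\cQ$ by the right ideal generated by the $E_\lambda-\phi(\lambda)$ with $\lambda\in\Lambda_V$.

\medskip

We next describe $S(N)$ at $A=-1$. Write $\pi=\pi_1(N)=\langle a,b\rangle\times\langle h\rangle$, where $c_1=a$, $c_2=b$ and $c_3=(ab)^{-1}$. For any commutative ring $\Bbbk$, Przytycki and Sikora \cite{PS} (see also \cite{Bu2}) identify $S(N;\Bbbk,-1)$ with the commutative $\Bbbk$-algebra $\cO_\Bbbk$ generated by symbols $t(g)$, $g\in\pi$, subject to
$$t(1)=2,\qquad t(gg')=t(g'g),\qquad t(g)t(g')=t(gg')+t(gg'^{-1}).$$
A link corresponds to the product of the elements $-t(g)$ over its components $g$. A representation $\pi\to SL_2(\C)$ evaluates $\cO_\C$ by traces.

Extend $t$ linearly to the group algebra $\cO_\Bbbk[\pi]$, and put
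$$x_i=t(c_i),\qquad\kappa=ab-ba,\qquad\Delta_j=t(h^jab\kappa).$$
Let $J\subset\cO_\Bbbk$ be the ideal generated by the $t(g\kappa)$ with $g\in\pi$.

\begin{lem}\label{classical}
\begin{enumerate}
\item $\Delta_{j+2}=\Delta_j$, and $J=\Bbbk[x_1,x_2,x_3]\Delta_0+\Bbbk[x_1,x_2,x_3]\Delta_1$.
\item If $\kappa_1=b\kappa$, $\kappa_2=\kappa a$ and $\kappa_3=-\kappa$, then $t(h^jc_i^n\kappa_i)=e_n(x_i)\Delta_j$.
\item $\cO_\Bbbk/J$ is spanned by $1$ and the $t(g)$. Modulo $J$, the element $t(g)$ depends only on the class of $g$ in $H_1(N)$, up to the sign of that class.
\item An element of $\cO_\C$ is zero if it vanishes at all diagonal representations and at all representations sending $h$ to $\pm I$.
\end{enumerate}
\end{lem}

\noindent{\em Proof.} As in \cite{BH}, we work in the quotient of $\cO_\Bbbk[\pi]$ by the two-sided ideal of those $\xi$ with $t(\xi g)=0$ for all $g\in\pi$. There we have $g+g^{-1}=t(g)$, and hence
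$$a^2=x_1a-1,\qquad b^2=x_2b-1,\qquad ba=x_3-(x_1-a)(x_2-b).$$
So each $g\in\langle a,b\rangle$ is a combination of $1,a,b,ab$ with coefficients in $\Bbbk[x_1,x_2,x_3]$, and $t(g)$ is a polynomial in the $x_i$. Since $h$ is central and $t$ is a trace,
\begin{equation}\label{zero}
t(h^j\kappa)=t(h^ja\kappa)=t(h^jb\kappa)=0.
\end{equation}
Thus the $\Delta_j$ generate $J$.

For $g\in\pi$, put $\kappa_g=gb-bg$. Then $g\kappa_g+\kappa_gg=g^2b-bg^2=t(g)\kappa_g$, so $\kappa_gg=g^{-1}\kappa_g$. Taking $g=a$ and $g=ha$ gives $\kappa a=a^{-1}\kappa=h^2\kappa a$. Hence $h^2\kappa=\kappa$, and $\Delta_{j+2}=\Delta_j$. Moreover, for $g\in\langle a,b\rangle$,
$$t(h^ig)\Delta_j=t\big((h^ig+h^{-i}g^{-1})h^jab\kappa\big)=t\big((g+g^{-1})h^{i+j}ab\kappa\big)=t(g)\Delta_{i+j}.$$
This proves (1).

The two sides of (2) satisfy the same second-order recurrence in $n$. They agree at $n=0$ by (\ref{zero}). They also agree at $n=1$ if $i=1,2$, and at $n=-1$ if $i=3$.

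For (3), the defining relations turn products of the $t(g)$ into sums, and $\kappa$ generates the kernel of $\Bbbk[\pi]\to\Bbbk[H_1(N)]$ as a two-sided ideal.

For (4), write the element as $f+f_0\Delta_0+f_1\Delta_1$. Here $f_0$ and $f_1$ are polynomials in the $x_i$, and $f$ is a combination of $1$ and of one $t(g)$ for each pair of opposite nonzero classes in $H_1(N)$. On diagonal representations the $\Delta_j$ vanish and the terms of $f$ are linearly independent, so $f=0$. On representations with $h\mapsto\pm I$, the element now equals $(f_0\pm f_1)\Delta_0$, where
$$\Delta_0=x_1^2+x_2^2+x_3^2-x_1x_2x_3-4.$$
For either sign, $(x_1,x_2,x_3)$ takes every value in $\C^3$. Hence $f_0=f_1=0$. \qed

\medskip

The functions $\Z^3\to K$ form a left $\cQ_K$-module with a compatible action of $G$:
$$(X_if)(n)=f(n+\varepsilon_i),\quad(Y_if)(n)=-A^{2n_i}f(n),\quad(s_if)(n)=-f(s_in).$$
Put $k_0=n_1+n_2+n_3$, and $k_i=k_0-2n_i$ for $i=1,2,3$. Let $d_i$ be the characteristic function of the plane $k_i=0$. Then $s_id_0=-d_i$ for $i=1,2,3$, and $s_1s_2s_3d_0=-d_0$. Let $\sigma(k)=\frac12\operatorname{sign}(k)$ for odd $k$, and $\sigma(k)=0$ for even $k$. Define
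$$\nu=\sigma(k_1)+\sigma(k_2)+\sigma(k_3)-\sigma(k_0).$$
This function is odd in each variable, so it is fixed by $G$. If all the $n_i$ are positive, then $\nu(n)=1$ when $k_0$ is odd and $k_1,k_2,k_3>0$, and $\nu(n)=0$ otherwise. In other words, $\nu$ records whether $(n_1-1,n_2-1,n_3-1)$ is admissible.

Since $\sigma(k+1)-\sigma(k-1)$ is $1$ for $k=0$ and is $0$ otherwise,
\begin{equation}\label{diff}
(X_1-X_2)\nu=d_2-d_1,\quad(X_1-X_3)\nu=d_3-d_1,\quad(X_1-X_2^{-1})\nu=d_3-d_0.
\end{equation}

\begin{lem}\label{nu}
Let $B=\sum_{i=0}^3\cQ_Kd_i$, and let $D\in\cQ$.
\begin{enumerate}
\item The sum defining $B$ is direct, and $Dd_0=0$ if and only if $D\in I_0$.
\item $D\nu\in B$ if and only if $D\in I_1$.
\item $(A^4-1)d_i\in\cQ\nu$ for $i=0,1,2,3$.
\end{enumerate}
Statements (1) and (2) also hold for $D\in\cQ_K$, with $(I_j)_K$ in place of $I_j$.
\end{lem}

\noindent{\em Proof.} Fix a nontrivial finite $K$-linear combination of the functions $n\mapsto A^{2\alpha\cdot n}$ on $\Z^d$, where $\alpha\in\Z^d$. By the Vandermonde determinant, it does not vanish identically on any sufficiently large cube. The same is true on each coset of $2\Z^d$.

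Clearly $I_0d_0=0$. The elements $Y_1^{\alpha_1}Y_2^{\alpha_2}X_1^j$ form a basis of $\cQ/I_0$. Such an element sends $d_0$ to the function which is $\pm A^{2\alpha_1n_1+2\alpha_2n_2}$ on the plane $k_0=-j$ and is zero elsewhere. The support of an element of $\sum_{i\neq0}\cQ_Kd_i$ meets this plane in a subset of finitely many lines, whose complement contains arbitrarily large squares. Hence these images of $d_0$ are linearly independent over $K$ modulo $\sum_{i\ne0}\cQ_Kd_i$. As $G$ permutes the four summands transitively, (1) follows.

By (\ref{diff}), $I_1\nu\subset B$. The elements $Y_1^{\alpha_1}Y_2^{\alpha_2}Y_3^{\alpha_3}X_1^j$ with $j=0,1$ form a basis of $\cQ/I_1$. Consider the region where $k_1,k_2,k_3$ are all large; it contains arbitrarily large cubes. There a given element of $B$ vanishes, while the basis element above sends $\nu$ to $\pm A^{2\alpha\cdot n}$ if $k_0+j$ is odd, and to $0$ otherwise. So these images of $\nu$ are linearly independent over $K$ modulo $B$. This proves (2).

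For (3), note that $-Y_1Y_2Y_3^{-1}$ is multiplication by $A^{2k_3}$. By (\ref{diff}), $\cQ\nu$ contains
$$f=(A^{2k_3}-1)(d_3-d_0)=(1-A^{-4n_3})d_0.$$
It therefore contains $A^4X_1^{-1}X_3f-f=(A^4-1)d_0$. Now apply $s_1$, $s_2$ and $s_3$. \qed

\medskip

The next proposition supplies all the relations in $S(N)$, with no need to compute them from diagrams.

\begin{propo}\label{ann}
For $D\in\cQ^G$, we have $D\emptyset=0$ in $S(N)$ if and only if $D\nu=0$.
\end{propo}

\noindent{\em Proof.} Fill $N$ with solid tori having meridians $-c_i$ and longitudes $h_i$, to obtain $S^2\times S^1$. The skein module of this manifold over $K$ is one-dimensional, spanned by $\emptyset$ \cite{HP95}. Moreover, a fiber with a positive label is zero in it, since it meets a sphere once. The three cores are parallel fibers. So the skein with $e_{n_i}$ on the $i$th core evaluates to the coefficient of $e_1$ in $e_{n_1}e_{n_2}e_{n_3}$, which is $\nu(n)$.

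For these solid tori, $u^nX_i=u^{n+\varepsilon_i}$ and $u^nY_i=-A^{2n_i}u^n$. Hence $(D\nu)(n)$ is the evaluation of the union of $D\emptyset$ and the labelled cores. Thus $D\emptyset=0$ implies $D\nu=0$.

Conversely, suppose that $D\nu=0$ and $D\emptyset\neq0$. Since $S(N)$ is free \cite{DM}, we can write
$$D\emptyset=(A+1)^kD'\emptyset,\qquad D'\in\cQ^G,\qquad D'\emptyset\notin(A+1)S(N).$$
The first part of the proof gives $(A+1)^kD'\nu=D\nu=0$, so $D'\nu=0$. By Lemma \ref{nu}(2),
$$D'=D_1(X_1-X_2)+D_2(X_1-X_3)+D_3(X_1-X_2^{-1})$$
with $D_1,D_2,D_3\in\cQ$. Apply this to $\nu$. By (\ref{diff}) and Lemma \ref{nu}(1), $D_3d_0=0$, and so $D_3\in I_0$. The algebra $\cQ/(A+1)$ is commutative. Hence the image of $D'$ in it lies in the images of both $I_0$ and $I_1$.

Let $\rho:\pi\to SL_2(\C)$ be a representation. Triangularizing $\rho$ on each boundary torus gives an eigenvalue character $\chi:\Lambda\to\C^*$. The assignment
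$$A\mapsto-1,\qquad E_v\mapsto\phi(v)\chi(v)$$
is a ring homomorphism $\cQ\to\C$. It sends each curve $(v)$ on a boundary torus to $-\operatorname{tr}\rho(v)$, so it sends $D'$ to the value of $D'\emptyset$ at $\rho$. If $\rho$ is diagonal, we may take $\chi$ trivial on $\Lambda_0$, and the homomorphism kills $I_0$. If $\rho(h)=\pm I$, then $\chi$ is trivial on $\Lambda_1$, and the homomorphism kills $I_1$.

By Lemma \ref{classical}(4), the image of $D'\emptyset$ in $\cO_\C$ is zero. But $S(N)/(A+1)S(N)$ is a free abelian group, so it embeds in $\cO_\C$. This contradicts the choice of $D'$. \qed

\section{Spanning}\label{span}

In this section, we show that $r_0+r_1$ elements suffice to span when $e(M)\neq0$, first over $R'$ and then over fields in which $A^4=1$.

The number $r_0$ counts the orbits of $\pm1$ on $H$. To interpret $r_1$, let
$$\Gamma=\Lambda/(\Lambda_V+\Lambda_1).$$
This is the abelian group generated by $c_1,c_2,c_3$ and the common class $h$ of the $h_i$, with relations $2h=0$ and $p_ic_i+q_ih=0$. The group $G$ acts on it. We call the class of $\sum n_ic_i+jh$ {\em regular} if $p_i\nmid n_i$ for all $i$. A class which is not regular has a representative in $\Lambda$ whose component in some $H_1(T_i)$ is zero.

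\begin{lem}\label{count}
There are exactly $r_1$ orbits of $G$ on the regular classes.
\end{lem}

\noindent{\em Proof.} The projection $\Gamma\to\prod\Z/p_i$ has kernel $\{0,h\}$, of order two. The image of a regular orbit contains a unique point $n$ with $0<n_i\leq p_i/2$ for all $i$. The stabilizer of $n$ is generated by those $s_i$ for which $n_i=p_i/2$. For such an $i$, the integer $q_i$ is odd. So $s_i$ adds $-p_ic_i=h$ to the two classes over $n$, and interchanges them.

Thus two orbits lie over $n$ if $n_i<p_i/2$ for all $i$, and one orbit lies over $n$ otherwise. There are $\prod\lfloor p_i/2\rfloor$ points $n$, and $\prod\lfloor(p_i-1)/2\rfloor$ of them are of the first kind. \qed

\medskip

Proposition \ref{ann} concerns only invariant operators. After inverting $A^4-1$, we can use all the operators that annihilate $\nu$. The device comes from the Galois theory of rings \cite{CHR}; compare the Morita equivalences used in \cite{GJV,Kin}.

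\begin{lem}\label{galois}
If $D\in\cQ_{R'}$ and $D\nu=0$, then $[\xi D]=0$ in $S(M;R')$ for every $\xi\in U_{R'}$.
\end{lem}

\noindent{\em Proof.} First consider a single quantum torus over $R'$, with generators $X,Y$ and involution $s$. The finite sums $\sum a_jb_j$ for which $\sum a_js(b_j)=0$ form a two-sided ideal. This ideal contains $1\cdot X-X^{-1}\cdot1$. So it contains $X^2-1$, and also $Y^{-1}(X^2-1)Y=A^4X^2-1$. Hence it contains $A^4-1$, and therefore $1$.

Taking the tensor product of three such expressions for $1$, we find $a_j,b_j\in\cQ_{R'}$ with
$$\sum_ja_jb_j=1,\qquad\sum_ja_js(b_j)=0\quad\hbox{for }1\neq s\in G.$$
Put $D_j=\sum_{s\in G}s(b_jD)$. Then $D=\sum a_jD_j$. Each $D_j$ is $G$-invariant, and $D_j\nu=\sum_ss(b_jD\nu)=0$. By Proposition \ref{ann}, $D_j\emptyset=0$ in $S(N;R')$. Hence $[\xi D]=\sum[(\xi a_j)D_j]=0$. \qed

\medskip

We therefore have a well-defined surjection
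\begin{equation}\label{Pi}
\Pi:U\otimes_{\cQ}\cQ_{R'}\nu\longrightarrow S(M;R'),\qquad\xi\otimes D\nu\longmapsto[\xi D].
\end{equation}
It is invariant under the diagonal action of $G$. By Lemma \ref{nu}(3), each $d_i$ belongs to $\cQ_{R'}\nu$.

\begin{propo}\label{spanR}
If $e(M)\neq0$, then $S(M;R')$ is spanned by $r_0+r_1$ elements.
\end{propo}

\noindent{\em Proof.} For $v\in\Lambda$, put $\omega_v=\Pi(u^0E_v\otimes d_0)$, and let $S_0$ be the span of these elements. We have $u^0E_\lambda=\pm u^0$ for $\lambda\in\Lambda_V$, and $E_\lambda d_0=\pm d_0$ for $\lambda\in\Lambda_0$. So, up to a unit, $\omega_v$ depends only on the class of $v$ in $H_1(M)=H$. The element $s_1s_2s_3$ negates both $u^0$ and $d_0$, so $\omega_{-v}=\omega_v$. Hence $S_0$ is spanned by $r_0$ elements.

By $G$-invariance, $S_0$ contains $\Pi(\xi\otimes d_i)$ for every $\xi$ and $i$. It then follows from (\ref{diff}) that $[\xi D]\in S_0$ for all $D\in I_1$.

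The quotient $S(M;R')/S_0$ is spanned by the elements $\tau_v=[u^0E_v]$. By the previous paragraph, the image of $\tau_v$ in this quotient depends, up to a unit, only on the class of $v$ in $\Gamma$. Also $\tau_{s_iv}=-\tau_v$. If the $i$th component of $v$ is zero, then $\tau_v$ has $e_0$ in $V_i$, so it vanishes. Thus only regular classes are needed, one from each orbit. By Lemma \ref{count}, there are $r_1$ of these. \qed

\medskip

When $A^4=1$, we argue in the opposite order: the regular classes span a submodule, and the homology classes span the quotient. The passage from $A=\pm\sqrt{-1}$ to $A=-1$ by linking numbers is familiar; see, for example, \cite{Ma}.

\begin{propo}\label{span4}
Suppose that $e(M)\neq0$. If $\Bbbk$ is a field and $\zeta\in\Bbbk$ satisfies $\zeta^4=1$, then $S(M;\Bbbk,\zeta)$ is spanned by $r_0+r_1$ elements.
\end{propo}

\noindent{\em Proof.} Embed $N$ in $S^3$, preserving orientation. For a framed link $L\subset N$, let $|L|$ be the number of components, and let $\wri(L)$ be the sum of all the entries of the linking matrix. Reversing a component changes $\wri(L)$ by a multiple of $4$. So
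$$\deg L=2|L|-\wri(L)\in\Z/4$$
does not depend on an orientation.

We claim that $\deg L_0=\deg L-1$ and $\deg L_\infty=\deg L+1$. Orient $L$, and let $\epsilon$ be the sign of the crossing. The oriented smoothing is $L_0$ if $\epsilon=1$ and $L_\infty$ if $\epsilon=-1$, and it has degree $\deg L+2+\epsilon=\deg L-\epsilon$. If the two strands belong to different components, both signs can be realized. Otherwise, the other smoothing has one component fewer than the oriented one and the same value of $\wri$ modulo $4$, so the two degrees differ by $2$. This proves the claim. Adding an unknot changes the degree by $2$. Consequently,
$$L\longmapsto(-\zeta)^{\deg L}L$$
is an isomorphism from $S(N;\Bbbk,\zeta)$ to $S(N;\Bbbk,-1)=\cO_\Bbbk$.

A slide over $m_i$ changes the degree by $-\wri(m_i)+2\operatorname{lk}(L,m_i)$ modulo $4$. This depends only on $i$ and on the class of $L$ in $H_1(N;\Z/2)$. Hence $S(M;\Bbbk,\zeta)$ is a quotient of $\cO_\Bbbk$ in which
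\begin{equation}\label{slide}
t(c_i^{p_i}h^{q_i}g)\,t(g_1)\cdots t(g_k)=\gamma\;t(g)\,t(g_1)\cdots t(g_k)
\end{equation}
for all $g,g_1,\dots,g_k\in\pi$. The unit $\gamma$ depends only on $i$ and on the class of $gg_1\cdots g_k$ in $H_1(N;\Z/2)$.

By Lemma \ref{classical}(1), the ideal $J$ is spanned by the elements
$$\tau(n,j)=e_{n_1}(x_1)\,e_{n_2}(x_2)\,e_{n_3}(x_3)\,\Delta_j,\qquad n\in\Z^3,\ j\in\Z/2.$$
Use Lemma \ref{classical}(2) to replace $e_{n_i}(x_i)\Delta_j$ by $t(h^jc_i^{n_i}\kappa_i)$, and expand the other two factors into monomials. All the resulting terms have the same class in $H_1(N;\Z/2)$, so (\ref{slide}) applies to them with a common $\gamma$. Using Lemma \ref{classical}(2) again, we get
$$\tau(n+p_i\varepsilon_i,\,j+q_i)=\gamma\,\tau(n,j)\quad\hbox{in }S(M;\Bbbk,\zeta).$$
Thus, up to a unit, the image of $\tau(n,j)$ depends only on the class of $\sum n_ic_i+jh$ in $\Gamma$. It is odd in each $n_i$, and it vanishes when some $n_i=0$. By Lemma \ref{count}, the image of $J$ is spanned by $r_1$ elements.

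Modulo the image of $J$, Lemma \ref{classical}(3) and (\ref{slide}) show that $t(g)$ depends, up to a unit, only on the orbit under $\pm1$ of the class of $g$ in $H_1(M)$. If that class is zero, then $t(g)$ is a multiple of $1$. So the quotient is spanned by $1$ and $r_0-1$ further elements. \qed

\section{Linear Independence}\label{indep}

In this section, $e(M)$ is arbitrary until further notice. We show that, over $K$, the only relations in $S(M)$ are those already found.

The first step is to check that handle slides follow from the action of the boundary skein algebra. This is closely related to the description of the skein category of the torus by Gunningham, Jordan and Vazirani \cite{GJV}. We give a direct proof.

\begin{lem}\label{glue}
Let $V$ be one of the $V_i$, with boundary $T$, meridian $m$ and longitude $l$. If $sl(L)$ is a slide of $L\subset N$ over $m$, then $e_1\otimes sl(L)=e_1\otimes L$ in
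$$S(V;K)\otimes_{S(T\times I;K)}S(N;K).$$
\end{lem}

\noindent{\em Proof.} We may assume that $L$ meets the collar $T\times I$ in a single short arc, whose ends are adjacent points on the inner face. The link $sl(L)$ is obtained by replacing this arc with one which runs once along $m$. The part of $L$ outside the collar stays fixed throughout the proof.

Identify $T$ with $\mathbb R^2/\Z^2$ so that $m=(1,0)$ and $l=(0,1)$, with the two strands entering at the origin. For a primitive vector $v$ with a chosen argument $\psi\in\mathbb R$, define $W_v\in S(N;K)$ as follows. Merge the two strands into an edge labelled $2$. Let this edge rise into the collar, turning through the angle $\psi$, and attach it to the straight curve of direction $v$, always on the same side relative to $v$.

Give $m$ the argument $0$. Insert the second Jones-Wenzl idempotent on the two strands of $sl(L)$. With the side of attachment chosen suitably, this gives
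$$sl(L)=W_m+\delta^{-1}(m)\,L.$$
Since $e_1\cdot(m)=\delta e_1$, it suffices to prove that $e_1\otimes W_m=0$.

We need two properties of the $W_v$. First, replacing $(v,\psi)$ by $(-v,\psi+\pi)$ changes the graph only in a ball, which it meets in three edges labelled $1,1,2$. The skein space of such a ball is one-dimensional. So this replacement multiplies $W_v$ by a scalar $\theta$, which is independent of $v$. Doing it twice puts a full twist in the edge labelled $2$. Hence $\theta^2=A^{\pm8}\neq1$.

Second, suppose that $w\wedge v=\pm1$. Then $(w)$ crosses $W_v$ once, away from the origin. Smoothing this crossing and straightening the resulting curves gives
$$(w)\,W_v=A^{w\wedge v}\,W_{v+w}+A^{-w\wedge v}\,W_{v-w},$$
where the arguments of $v\pm w$ differ from that of $v$ by less than $\pi$.

Give each vector $l+jm$ its argument in $(0,\pi)$. The two properties yield
\begin{align}
(m)\,W_{l+jm}&=A\,W_{l+(j+1)m}+A^{-1}W_{l+(j-1)m},\label{a}\\
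(l+jm)\,W_m&=A^{-1}W_{l+(j+1)m}+A\theta^{-1}W_{l+(j-1)m},\label{b}\\
A^{-1}(l+m)\,W_l-A\,(l)\,W_{l+m}&=(A^{-2}\theta-A^2)\,W_m.\label{c}
\end{align}
In (\ref{c}), the two terms involving $W_{2l+m}$ have cancelled.

Put $y_j=e_2\otimes W_{l+jm}$. By (\ref{a}), $Ay_{j+1}+A^{-1}y_{j-1}=-(A^4+A^{-4})y_j$. So there are vectors $\eta$ and $\eta'$ such that
$$y_j=(-A^3)^j\eta+(-A^{-5})^j\eta'\quad\hbox{for all }j.$$
Tensor (\ref{b}) with $e_2$. By (\ref{action}), $e_2\cdot(l+jm)=(-A^{-5})^je_3+(-A^3)^je_1$. Comparing the coefficients of $(-A^3)^j$ gives
$$e_1\otimes W_m=-(A^2+A^{-2}\theta^{-1})\,\eta.$$
Now tensor (\ref{c}) with $e_1$. Since $e_1\cdot(l+m)=-A^{-3}e_2$ and $e_1\cdot(l)=e_2$,
$$(A^{-2}\theta-A^2)\,e_1\otimes W_m=-A^{-4}y_0-Ay_1=(A^4-A^{-4})\,\eta.$$
Substituting the first of these equations into the second, we obtain $(\theta^{-1}-\theta)\eta=0$. Hence $\eta=0$, and $e_1\otimes W_m=0$. \qed

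\medskip

Let $Z=(U\otimes_\cQ\cQ_K\nu)_G$, where the subscript $G$ denotes coinvariants.

\begin{propo}\label{iso}
The map $\Pi$ induces an isomorphism $Z\to S(M;K)$.
\end{propo}

\noindent{\em Proof.} By (\ref{Pi}), $\Pi$ induces a surjection. We construct a left inverse.

The skein module of $V_1\sqcup V_2\sqcup V_3$ over $K$ is $(U_K)_G$. By Proposition \ref{ann}, the assignment $D\emptyset\mapsto D\nu$ identifies $S(N;K)$ with $\cQ_K^G\nu$, whose elements are fixed by $G$. So there is a well-defined map
$$(U_K)_G\otimes_{\cQ_K^G}S(N;K)\longrightarrow Z,\qquad\xi\otimes D\emptyset\longmapsto\xi\otimes D\nu.$$
Compose it with $L\mapsto u^{(1,1,1)}\otimes L$. By Lemma \ref{glue}, the composite is unchanged by handle slides. It therefore descends to a map $\Psi:S(M;K)\to Z$.

The skein $[u^n]$ is represented in $N$ by $D\emptyset$, where $D$ is the product of the polynomials $e_{n_i}$ evaluated on the curves $(l_i)$. We have $u^{(1,1,1)}D=u^n$ in $(U_K)_G$. Hence $\Psi\Pi(u^n\otimes\nu)=u^n\otimes\nu$. These elements span $Z$, so $\Psi\Pi$ is the identity. \qed

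\begin{propo}\label{dim}
$\dim_KZ=r_0+r_1$.
\end{propo}

\noindent{\em Proof.} Put $C_j=(\cQ/I_j)_K$. By Lemma \ref{nu}, there is a $G$-equivariant exact sequence of $\cQ_K$-modules
$$0\longrightarrow B\longrightarrow\cQ_K\nu\longrightarrow C_1\longrightarrow0.$$
The $E_\lambda$ with $\lambda\in\Lambda_V$ span a copy of the group algebra $K[\Lambda_V]$. Tensoring with $U$ over $\cQ$ is the same as tensoring over $K[\Lambda_V]$ with the character $\phi$. Since $\Lambda_V\cap\Lambda_1=0$, the module $C_1$ is free over $K[\Lambda_V]$. So the sequence splits over $K[\Lambda_V]$, and it remains exact after tensoring with $U$. Taking coinvariants is also exact, as $K$ has characteristic zero. Hence
$$\dim Z=\dim(U\otimes_\cQ B)_G+\dim(U\otimes_\cQ C_1)_G.$$

Let $z_v=u^0E_v\otimes1\in U\otimes_\cQ C_j$. For $\lambda\in\Lambda_V$ and $\lambda'\in\Lambda_j$, we have
\begin{equation}\label{sign}
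z_{\lambda+v+\lambda'}=\phi(\lambda)\phi(\lambda')A^k\,z_v
\end{equation}
for some integer $k$. The space $U\otimes_\cQ C_j$ is the space of coinvariants of $\cQ_K$ under the group $\Lambda_V\times\Lambda_j$, where $(\lambda,\lambda')$ acts by $D\mapsto\phi(\lambda)\phi(\lambda')E_\lambda DE_{\lambda'}$. This action permutes the lines $KE_v$. The stabilizer of each line consists of the pairs $(\lambda,-\lambda)$ with $\lambda\in\Lambda_V\cap\Lambda_j$, and such a pair multiplies $E_v$ by $A^{2\lambda\wedge v}$. Therefore $U\otimes_\cQ C_j$ has a basis consisting of one $z_v$ for each class in $\Lambda/(\Lambda_V+\Lambda_j)$ which is orthogonal to $\Lambda_V\cap\Lambda_j$.

\medskip

\noindent Case $j=0$. The group $G$ permutes the four summands of $B$ transitively. The stabilizer of $\cQ_Kd_0\cong C_0$ is generated by $s=s_1s_2s_3$. So $(U\otimes_\cQ B)_G$ is the space of coinvariants of $s$ on $U\otimes_\cQ C_0$. Here $sz_v=z_{-v}$, because $s$ negates both $u^0$ and $d_0$.

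The lattices $\Lambda_V$ and $\Lambda_0$ span Lagrangian subspaces of $\Lambda\otimes\Q$. So $v$ is orthogonal to $\Lambda_V\cap\Lambda_0$ exactly when it lies in $(\Lambda_V+\Lambda_0)\otimes\Q$, that is, when its class in $H_1(M)$ is torsion. Thus the basis is indexed by $H$.

Suppose that $v$ represents an element of $H[2]$, so that $2v=\lambda+\lambda'$ with $\lambda\in\Lambda_V$ and $\lambda'\in\Lambda_0$. Then $\lambda\equiv\lambda'$ modulo $2\Lambda$, so $\phi(\lambda)=\phi(\lambda')$. By (\ref{sign}), $z_v=A^kz_{-v}=A^ksz_v$ for some $k$. As $s$ is an involution, $k=0$. Hence every orbit of $\pm1$ on $H$ contributes one dimension, and
$$\dim(U\otimes_\cQ B)_G=r_0.$$

\noindent Case $j=1$. Now the basis is indexed by $\Gamma$, and $s_iz_v=-z_{s_iv}$. A class which is not regular has a representative fixed by some $s_i$, so it contributes nothing to the coinvariants.

Consider a regular class $\sum n_ic_i+j'h$. By the proof of Lemma \ref{count}, its stabilizer is generated by the products $s_is_{i'}$, with $i\neq i'$, for which $n_i\equiv p_i/2\pmod{p_i}$ and $n_{i'}\equiv p_{i'}/2\pmod{p_{i'}}$. For such a pair, $q_i$ and $q_{i'}$ are odd. Choose a representative $v$ whose components in $H_1(T_i)$ and $H_1(T_{i'})$ are $\frac12p_ic_i$ and $\frac12p_{i'}c_{i'}$. Then
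$$v-s_is_{i'}v=(m_i+m_{i'})-(q_ih_i+q_{i'}h_{i'}).$$
The first term lies in $\Lambda_V$, the second lies in $\Lambda_1$, and $\phi$ is $1$ on both. By (\ref{sign}), the involution $s_is_{i'}$ multiplies $z_v$ by a power of $A$, and so it fixes $z_v$. Hence every regular orbit contributes one dimension. By Lemma \ref{count},
$$\dim(U\otimes_\cQ C_1)_G=r_1.$$
Adding the two cases proves the proposition. \qed

\medskip

Propositions \ref{iso} and \ref{dim} together prove Theorem \ref{generic}.

\medskip

\noindent{\em Proof of Theorem \ref{main}.} Suppose that $e(M)\neq0$, and put $r=r_0+r_1$. By \cite[Theorem 4.1]{DKS2}, $S(M)$ is finitely generated. Let $\mathfrak m$ be a maximal ideal of $R$, let $\Bbbk=R/\mathfrak m$, and let $\zeta\in\Bbbk$ be the image of $A$.

If $\zeta^4\neq1$, then $\Bbbk$ is an $R'$-algebra, and $\dim S(M;\Bbbk,\zeta)\leq r$ by Proposition \ref{spanR}. If $\zeta^4=1$, the same bound holds by Proposition \ref{span4}. By Nakayama's lemma, there is a surjection $R_{\mathfrak m}^r\to S(M)_{\mathfrak m}$. By Theorem \ref{generic}, it becomes an isomorphism over $K$. Its kernel is thus a torsion submodule of $R_{\mathfrak m}^r$, and so is zero.

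Hence $S(M)$ is finitely generated and locally free of rank $r$ over the Noetherian ring $R$. It is therefore projective, and by Swan's theorem it is free of rank $r$. \qed

\medskip

\noindent{\em Proof of Corollary \ref{char}.} If $Y$ is irreducible and non-Haken, then $S(Y)$ is free by Theorem \ref{main}, and a free module is torsion-free. Otherwise, $Y$ is Haken, or is $S^2\times S^1$, or is $\mathbb{RP}^3\#\mathbb{RP}^3$. In the first two cases, $Y$ has infinitely many $SL_2(\C)$-characters \cite[Theorem 1.3]{DKS2}. This forces torsion in $S(Y)$, by a theorem of Belletti and Detcherry \cite{BD}; see \cite[Proposition 2.1]{DKS2}. In the last case, $S(Y)$ has torsion by \cite{Mr2}. \qed

\medskip

\noindent{\bf Remark} When $e(M)\neq0$, the spanning set in the proof of Proposition \ref{spanR} is a basis over $R'$. It consists of one $\omega_v$ for each orbit of $\pm1$ on $H_1(M)$, and one $\tau_v$ for each regular orbit in $\Gamma$. So an explicit basis is available as soon as $A^4-1$ is inverted. Over $\Z[A^{\pm1}]$ itself, the proof shows that a basis exists but does not exhibit one.

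\end{document}
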